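\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1 , #2 \rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\point}[1]{\par\medskip $\bullet$ \textsf{#1:}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An explicit Finsler deformation]{An explicit smooth Finsler deformation \\ of hyperbolic surfaces}
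\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, Newberger and Verovic showed that the hyperbolic plane can be smoothly deformed inside any ball, through reversible non-Riemannian Finsler metrics without conjugate points, while the distances between boundary points stay fixed. We write down such a deformation in one formula, of the enveloping type studied by Ivanov and Chen, and verify its properties directly by differentiating a maximum over the circle. The proof uses only calculus and three textbook facts about geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem by which Colbois, Newberger and Verovic~\cite{CNV} showed that three rigidity phenomena of Riemannian geometry disappear for Finsler surfaces. We keep their terminology. A \emph{Finsler metric} is a continuous function $F$ on a tangent bundle that restricts to a norm on every fibre. In particular it is reversible: $F(x,-v) = F(x,v)$. It is \emph{smooth} when it is $\mathrm{C}^\infty$ off the zero section, and \emph{strongly convex} when the fibrewise Hessian of $F^2$ is positive definite there. It is \emph{Riemannian} when $F^2$ is a quadratic form on every fibre.

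For a Finsler metric $\cF$ on a closed surface, $\Vol_{\cF}$ stands for the Holmes--Thompson volume (see Section~\ref{sec:cor}). The \emph{volume growth entropy} $h(\cF)$ is the exponential rate at which the volume of a ball in the universal cover grows with its radius. The \emph{marked length spectrum} records the least length of a loop in each free homotopy class. The three Riemannian results in question are recalled for context only.

\begin{theorem}[Katok, \cite{Kat}]
Among Riemannian metrics $g$ on a closed surface $S$ of negative Euler characteristic, the minimizers of $h(g)^2 \Vol_g(S)$ are exactly the metrics of constant curvature.
\end{theorem}

\begin{theorem}[see \cite{Cro}, Corollary~6.3] \label{thm:boundary}
Among Riemannian manifolds, a closed hyperbolic ball is determined up to isometry by the distances between its boundary points.
\end{theorem}

\begin{theorem}[Croke--Sharafutdinov, \cite{CroSha}]
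If a smooth Riemannian deformation of a closed negatively curved manifold leaves the marked length spectrum unchanged, then all its members are isometric.
\end{theorem}

Here is the result we reprove.

\begin{maintheorem}[Colbois--Newberger--Verovic, \cite{CNV}]
For every open ball $\cD$ of the hyperbolic plane $(\HH^2,g_0)$, one can find $\eps > 0$ and a continuous function $(\lambda,x,v) \mapsto F_\lambda(x,v)$ on $(-\eps,\eps) \times T\HH^2$, of class $\mathrm{C}^\infty$ where $v \neq 0$, with the following properties for $|\lambda| < \eps$:
\begin{enumerate}
\item $F_\lambda$ is a smooth strongly convex Finsler metric;
\item $F_0$ is the norm of $g_0$, while $F_\lambda$ is not Riemannian if $\lambda \neq 0$;
\item the distance functions of $F_\lambda$ and $F_0$ on $\HH^2$ agree on $\partial\cD \times \partial\cD$;
\item any two points of $\cD$ are the ends of an $F_\lambda$-geodesic lying in $\cD$;
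\item $F_\lambda = F_0$ over $\HH^2 \setminus \cD$;
\item no geodesic of $F_\lambda$ carries conjugate points.
\end{enumerate}
\end{maintheorem}

Our deformation is the following. Take the coordinates $x \in \RR^2$ of the hyperboloid model, centred at the centre of $\cD$, and a smooth function $f$ with compact support in $\cD$ such that $\nabla f(0) = (1,0)$. With $e_\theta = (\cos\theta,\sin\theta)$, put
\begin{equation} \label{equ:formula}
F_\lambda(x,v) = \max_{\theta} \left( \frac{\scal{e_\theta}{v}}{\sqrt{1+\scal{e_\theta}{x}^2}} + \lambda \scal{\nabla f(x)}{v} \sin^3\theta \right).
\end{equation}
Without the factor $\sin^3\theta$, this would be the familiar Randers metric $F_0 + \lambda\,\dd f$, which has everything required except reversibility. The factor supplies it.

\medskip

The proof in~\cite{CNV} prescribes the geodesics first and then applies a theorem of Arcostanzo~\cite{Arc}. Much of its length goes into checking the hypotheses of that theorem, and point~(2) is deduced from Theorem~\ref{thm:boundary} and a theorem of Beltrami. Two lighter ways of deforming Finsler metrics are known today.

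The first moves the unit cotangent bundle by a small exact symplectomorphism; see Abbondandolo, Alves, Sa\u{g}lam and Schlenk~\cite{AASS}, and Cossarini and Sabourau~\cite[Theorem~14.1]{CS}. It is well suited to closed geodesics and volume. Such a map need not respect the cotangent fibres, however, so point~(6) calls for a separate stability argument that is uniform in time.

The second, which is the closest to this note, is Ivanov's perturbation of \emph{enveloping functions} on a disc~\cite[Section~2]{Iva}, also used in~\cite{BI} and~\cite{Sab}. We owe to it the idea of writing a metric as a maximum of exact $1$-forms and perturbing their primitives, and the distance formula~\eqref{equ:distance}. Ivanov's metrics need not be reversible. Burago and Ivanov~\cite{BI} obtain reversibility by an induction over a finite covering. Chen~\cite{Chen}, working on tori, obtains it from the antisymmetry of the signed distances to the geodesics through a point, and we borrow this device.

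Formula~\eqref{equ:formula} is thus an instance of a known method. What we add is the particular choice and a shorter verification, which invokes no result of those papers. There, one shows that the perturbed differentials sweep out a strongly convex hypersurface, forms the corresponding norm and dualizes it; the geodesics are then identified with integral curves of gradients defined through the Legendre transform. All these steps are dropped here. We differentiate the maximum itself, and the single identity~\eqref{equ:key} shows that the maximizing angle is constant along geodesics. The formula holds on the whole plane, so nothing has to be extended or glued. Finally, the weight $\sin^3\theta$ lets us read off point~(2), for each $\lambda \neq 0$, from two tangent vectors.

\medskip

The applications given in~\cite{CNV} follow. Let $(S,g_0)$ be a closed hyperbolic surface. By a \emph{non-Riemannian deformation} of $g_0$ we mean a family $(\cF_\lambda)_{|\lambda|<\eps}$ on $S$ with the regularity and the properties~(1) and~(2) stated in the Main Theorem.

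\begin{corollary} \label{cor:boundary}
Some non-Riemannian deformation of $g_0$ preserves the distances in $S$ between the boundary points of a disc $\Omega \subseteq S$.
\end{corollary}

\begin{corollary} \label{cor:spectrum}
Some non-Riemannian deformation of $g_0$ preserves the marked length spectrum.
\end{corollary}

\begin{corollary} \label{cor:entropy}
Some non-Riemannian deformation of $g_0$ preserves both $h(\cF_\lambda)$ and $\Vol_{\cF_\lambda}(S)$, hence also $h(\cF_\lambda)^2 \Vol_{\cF_\lambda}(S)$.
\end{corollary}

\section{Proofs of the Corollaries} \label{sec:cor}

This section follows the cut-and-paste scheme of~\cite{CNV}, and the proof of the Main Theorem does not depend on it. In a chart, the Holmes--Thompson volume of a Borel set $E$ is
\[
\Vol_F(E) = \frac{1}{\pi} \int_E \area(B_x^\circ)\,\dd x,
\]
where $B_x^\circ = \{ \xi \in \RR^2 \mid \scal{\xi}{v} \leq F(x,v) \text{ for all } v \}$ is the dual unit ball. We need three further properties of the family~\eqref{equ:formula}, which are checked in Section~\ref{ssec:complements}.

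\begin{proposition} \label{prop:extra}
There is a compact set $K \subseteq \cD$ such that, for $|\lambda| < \eps$,
\begin{enumerate}
\item[(a)] $F_\lambda = F_0$ outside $K$;
\item[(b)] any two points of $\overline{\cD}$ are joined inside $\overline{\cD}$ by a minimizing $F_\lambda$-geodesic;
\item[(c)] $\Vol_{F_\lambda}(\cD) = \Vol_{F_0}(\cD)$.
\end{enumerate}
\end{proposition}

Let $p : \HH^2 \to S$ be the universal covering. Choose $\cD$ so small that $p$ is injective on $\overline{\cD}$, and identify $\overline{\cD}$ with the closure of $\Omega = p(\cD)$. Define $\cF_\lambda$ to be $F_\lambda$ over $\Omega$ and hyperbolic over $S \setminus p(K)$. These two open sets cover $S$ and, by~(a), the definitions agree on their overlap. So $(\cF_\lambda)$ is a non-Riemannian deformation of $g_0$. It serves for all three corollaries.

\begin{lemma} \label{lem:paste}
Let $\cF$ and $\cF'$ be $\cF_0$ and $\cF_\lambda$, in either order. Every piecewise $\mathrm{C}^1$ path $c$ in $S$ with ends outside $\Omega$ is homotopic, with fixed ends, to a path whose $\cF'$-length is at most the $\cF$-length of $c$.
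\end{lemma}

\begin{proof}
The components of $c^{-1}(\Omega)$ are disjoint open intervals covering the compact set $c^{-1}(p(K))$, so only finitely many of them meet it. Each of these gives an arc in $\overline{\cD}$ with ends on $\partial\cD$. Replace it by the $\cF'$-geodesic provided by~(b). The homotopy class is unchanged, and by point~(3) of the Main Theorem the $\cF'$-length of the new arc is at most the $\cF$-length of the old one. Along the rest of $c$ the two metrics coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Apply Lemma~\ref{lem:paste}, in both orders, to paths with ends on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
A non-contractible loop passes through a point outside the disc $\Omega$. Base it there and apply Lemma~\ref{lem:paste}, again in both orders.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
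The total volume is constant by~(c). By Lemma~\ref{lem:paste}, the lifts of $\cF_\lambda$ and $\cF_0$ give the same distances between points of $\HH^2 \setminus p^{-1}(\Omega)$. The lifts are bi-Lipschitz equivalent and every point is within bounded distance of that set, so the two distance functions differ by a bounded amount. Since $S$ is compact, the two volume measures are within a constant factor of each other. Neither discrepancy affects an exponential growth rate.
\end{proof}

\section{Proof of the Main Theorem}

We use three standard facts about a smooth strongly convex Finsler metric $F$ on $\RR^2$; see~\cite[Chapters~5--7]{BCS}.
\begin{itemize}
\item (Euler--Lagrange) A non-constant geodesic $c$ satisfies $\frac{\dd}{\dd t}\,\partial_v F(c,c') = \partial_x F(c,c')$.
\item (Hopf--Rinow) If $F$ is complete, its geodesics extend to all of $\RR$, and any two points are joined by a minimizing one.
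\item (Jacobi) A geodesic does not minimize beyond a point conjugate to its starting point.
\end{itemize}
The symbols $\scal{\cdot}{\cdot}$, $|\cdot|$ and $\nabla$ always refer to the Euclidean structure of $\RR^2$.

\subsection{Constructing the family of metrics}

Identify $\HH^2$ with $\RR^2$ by projecting the hyperboloid $z = \sqrt{1+|x|^2}$ to the $x$-plane, in such a way that $\cD$ becomes a round disc centred at $0$. The hyperbolic norm is given by
\[
\|v\|_x^2 = |v|^2 - \frac{\scal{x}{v}^2}{1+|x|^2} = |A_x^{-1}v|^2, \qquad \text{where } A_x = (I + xx^{\top})^{1/2},
\]
and $z'' = z$ along hyperbolic geodesics of unit speed.

Fix a smooth function $f$ on $\RR^2$ with compact support $K \subseteq \cD$ and $\nabla f(0) = (1,0)$. For $\lambda \in \RR$ and $\theta \in \RR/2\pi\mathbf{Z}$, set
\[
u_\theta(x) = \arsinh\scal{e_\theta}{x} + \lambda f(x)\sin^3\theta,
\]
leaving the dependence on $\lambda$ implicit. For $q = (\lambda,x,v)$, definition~\eqref{equ:formula} reads
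\[
F_\lambda(x,v) = \max_\theta P_q(\theta), \qquad \text{where } P_q(\theta) = \scal{\nabla u_\theta(x)}{v}.
\]
This is a continuous function of $q$. If $\lambda = 0$ or $x \notin K$, then for $v \neq 0$
\begin{equation} \label{equ:cosine}
P_q(\theta) = \frac{\scal{A_x e_\theta}{A_x^{-1}v}}{|A_x e_\theta|} = \|v\|_x \cos\varphi(\theta),
\end{equation}
where $\varphi(\theta)$ is the oriented angle from $A_x^{-1}v$ to $A_x e_\theta$. As $A_x$ is invertible, $\varphi$ is a diffeomorphism of the circle. In particular,
\begin{equation} \label{equ:hyperbolic}
F_\lambda(x,v) = \|v\|_x \quad \text{if } \lambda = 0 \text{ or } x \notin K.
\end{equation}

\begin{lemma} \label{lem:smooth}
There is $\eps \in (0,1/2)$ such that, for $|\lambda| < \eps$ and $v \neq 0$, the function $P_q$ attains its maximum at a single angle $\Theta(q)$. On this domain $\Theta(q)$ and $F_\lambda(x,v)$ are $\mathrm{C}^\infty$ functions of $q$, and each $F_\lambda$ is a strongly convex Finsler metric.
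\end{lemma}

\begin{proof}
Call $q$ \emph{good} if $P_q$ attains its maximum at a single angle $\Theta(q)$ and $P_q'' < 0$ there. Let $q_0$ be good, and choose an open arc $J$ around $\theta_0 = \Theta(q_0)$ with $P_{q_0}'' < 0$ on $\overline{J}$. The inequalities $P_q'' < 0$ on $\overline{J}$ and $P_q < P_q(\theta_0)$ off $J$ hold for $q = q_0$, hence for all nearby $q$. Such $q$ are therefore good, with $\Theta(q)$ the only zero of $P_q'$ in $J$. So the good set is open, and $\Theta$ is $\mathrm{C}^\infty$ on it by the implicit function theorem.

By~\eqref{equ:cosine}, a triple with $v \neq 0$ is good when $\lambda = 0$ or $x \notin K$. Goodness is unaffected by positive scaling of $v$, and $K \times \Sph^1$ is compact. Hence, for a small $\eps \in (0,1/2)$, all triples with $|\lambda| < \eps$ and $v \neq 0$ are good, and $F_\lambda(x,v) = P_q(\Theta(q))$ is $\mathrm{C}^\infty$ there.

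Since $u_{\theta+\pi} = -u_\theta$, we have $F_\lambda(x,v) = \max_\theta |\scal{\nabla u_\theta(x)}{v}|$, a seminorm in $v$. It is a norm because $P_q \not\equiv 0$ for good $q$. Lastly, $\partial_v^2(F_\lambda^2)$ is continuous in $q$, unaffected by scaling of $v$, and positive definite when $\lambda = 0$ or $x \notin K$. The same compactness gives strong convexity after decreasing $\eps$.
\end{proof}

From now on $|\lambda| < \eps$. Since $P_q'(\Theta(q)) = 0$, the derivatives of $\Theta$ drop out when we differentiate $P_q(\Theta(q))$. Thus, for $v \neq 0$,
\begin{equation} \label{equ:derivatives}
\partial_v F_\lambda = \nabla u_\theta(x) \quad \text{and} \quad \partial_x F_\lambda = \nabla^2 u_\theta(x)\,v, \qquad \text{with } \theta = \Theta(\lambda,x,v).
\end{equation}

\subsection{Geodesics and distances}

\begin{lemma} \label{lem:geodesics}
The metric $F_\lambda$ is complete, all its geodesics are minimizing, and its distance function is
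\begin{equation} \label{equ:distance}
D_\lambda(x,y) = \max_\theta \big( u_\theta(y) - u_\theta(x) \big).
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be a non-constant geodesic from $x$ to $y$, and put $\theta(t) = \Theta(\lambda,c(t),c'(t))$. By~\eqref{equ:derivatives}, the terms in $\nabla^2 u_\theta$ cancel from the Euler--Lagrange equation, which becomes
\begin{equation} \label{equ:key}
0 = \frac{\dd}{\dd t}\,\partial_v F_\lambda(c,c') - \partial_x F_\lambda(c,c') = \theta'(t)\, W(t),
\end{equation}
where $W(t)$ is the vector $\partial_\theta \nabla u_\theta$ evaluated at $\theta(t)$ and $c(t)$. This vector is not zero. Otherwise, differentiating the first identity of~\eqref{equ:derivatives} in $v$ would give $\partial_v^2 F_\lambda = 0$ at $(c(t),c'(t))$, and $\partial_v^2(F_\lambda^2)$ would have rank one there, against strong convexity.

So $\theta(t)$ is a constant $\theta_0$, and the length of $c$ is
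\[
\int \scal{\nabla u_{\theta_0}(c)}{c'}\,\dd t = u_{\theta_0}(y) - u_{\theta_0}(x).
\]
On the other hand $F_\lambda \geq \dd u_\theta$ for all $\theta$, so every path from $x$ to $y$ has length at least $\max_\theta (u_\theta(y) - u_\theta(x))$. Hence $c$ is minimizing and~\eqref{equ:distance} holds for its ends.

By~\eqref{equ:hyperbolic} and the compactness of $K$, the metric $F_\lambda$ is bi-Lipschitz equivalent to $F_0$, hence complete. By the Hopf--Rinow theorem, any two points are the ends of a geodesic.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of the Main Theorem]
The regularity of the family and point~(1) are given by Lemma~\ref{lem:smooth}. Point~(5) and the first half of point~(2) are contained in~\eqref{equ:hyperbolic}.

\point{Point~(2)} At the origin, $\nabla u_\theta(0) = (\cos\theta + \lambda\sin^3\theta,\ \sin\theta)$. Since $|\lambda| < 1/2$,
\[
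\cos\theta + \lambda\sin^3\theta \leq \cos\theta + \tfrac12\sin^2\theta = 1 - \tfrac12(1-\cos\theta)^2 \leq 1.
\]
So $a = (1,0)$ and $b = (0,1)$ are unit vectors for $F_\lambda(0,\cdot)$, with maximizing angles $0$ and $\pi/2$. By~\eqref{equ:derivatives}, the gradient of $\frac12 F_\lambda(0,\cdot)^2$ is $(1,0)$ at $a$ and $(\lambda,1)$ at $b$. If $F_\lambda(0,v)^2 = g(v,v)$ for a symmetric bilinear form $g$, this gives $g(a,b) = 0$ and $g(b,a) = \lambda$, whence $\lambda = 0$.

\point{Point~(3)} On $\partial\cD$ the functions $u_\theta$ do not depend on $\lambda$. Apply~\eqref{equ:distance}.

\point{Point~(4)} Join two distinct points of $\overline{\cD}$ by a unit speed geodesic $c$. If $c$ were outside $\cD$ at some interior time, then $z = \sqrt{1+|c|^2}$ would attain its maximum at an interior time $t_0$ with $c(t_0) \notin \cD$. Near $t_0$ the curve avoids $K$, so it is a hyperbolic geodesic and $z''(t_0) = z(t_0) > 0$. This is impossible at a maximum. Hence $c$ lies in $\cD$ at all interior times.

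\point{Point~(6)} By Lemma~\ref{lem:geodesics}, every geodesic extends to $\RR$ and minimizes between any two of its points. Jacobi's theorem excludes conjugate points.
\end{proof}

\subsection{Complements} \label{ssec:complements}

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
Part~(a) is~\eqref{equ:hyperbolic}, and part~(b) follows from Lemma~\ref{lem:geodesics} and the proof of point~(4).

For~(c) we repeat Ivanov's argument~\cite[Lemma~2.2]{Iva}. The norm $F_\lambda(x,\cdot)$ is the support function of $B_x^\circ$, so its gradient runs once counterclockwise around $\partial B_x^\circ$ as $v$ runs around $\Sph^1$. The map $v \mapsto \Theta(\lambda,x,v)$ has degree one on $\Sph^1$ for $(\lambda,x) = (0,0)$, hence for all $(\lambda,x)$ by continuity. By~\eqref{equ:derivatives}, therefore,
\[
\area(B_x^\circ) = \frac12 \int_0^{2\pi} \det\big( \nabla u_\theta(x), \nabla \partial_\theta u_\theta(x) \big)\,\dd\theta.
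\]
The theorems of Fubini and Stokes now give
\[
\Vol_{F_\lambda}(\cD) = \frac{1}{2\pi} \int_0^{2\pi} \left( \int_{\partial\cD} u_\theta\,\dd(\partial_\theta u_\theta) \right) \dd\theta,
\]
which does not depend on $\lambda$.
\end{proof}

\begin{remark*}
In classical terms, $(u_\theta)$ is a complete integral of the Hamilton--Jacobi equation of $F_\lambda$, and~\eqref{equ:key} is the conservation of its parameter, written in Lagrangian form.
\end{remark*}

\end{document}
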